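\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\setlist{itemsep=3pt,topsep=5pt}

\title{Conflict cycles and the core: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An institution may award vacancies by priority and also allow its members
to trade the positions they hold. Ekici and Yenmez prove that a
strategy-proof, individually rational rule can honor both kinds of right
if and only if the institution's policy has no conflict cycle. We give a
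shorter, self-contained proof of their full theorem. In a market without
conflict cycles, either some eligibility edge can be deleted or some set
of applicants can be given their first choices and removed. Both
reductions keep track of every core allocation. One induction therefore
shows that the core is nonempty, that it has an applicant-optimal member,
and that its members differ only in who fills which vacancy. A standard
truncation argument then gives strategy-proofness.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A school district that posts vacant jobs may also let teachers swap the
jobs they already have, and a housing office may do the same for its
tenants. Deferred acceptance (DA) is a strategy-proof way to award the
vacancies by priority \citep{GS1962,DF1981,Roth1982a}. Top trading cycles
(TTC) is a strategy-proof way to organize the swaps
\citep{SS1974,Roth1982b}. \citet{EY2026} ask when one rule can do both
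jobs, given that a position released by the winner of a vacancy is
withdrawn from the round.

Their smallest example shows what can go wrong. Ann and Bob may swap, and
both qualify for one vacancy, at which Ann has priority. Ann would like
Bob's position and, failing that, the vacancy. Bob would like the vacancy
and, failing that, Ann's position. Either the vacancy stays empty against
Bob's wishes, or Bob takes it over Ann's claim, or Ann takes it and the
two would rather swap. The triangle formed by Ann, Bob, and the vacancy
is a \emph{conflict cycle}. The main theorem of \citeauthor{EY2026} says
that such cycles are the only obstacle (Theorem~\ref{thm:main} below).

The difficult direction is to find a strategy-proof rule that selects
from the core when there is no conflict cycle. The original proof defines
the propose-and-trade algorithm, which maintains tentative assignments,
rejections, and a dependency graph among vacancies. It shows that the
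algorithm finalizes vacancies safely and ends in the core. A separate
argument represents two core allocations as permutations and classifies
the cycles along which they differ. A further argument returns to the run
of the algorithm and uses this classification to prove that the outcome
is applicant-optimal. Strategy-proofness follows by truncation.

We replace everything before the truncation step with one short lemma and
one induction. The lemma looks only at first choices and finds a way to
shrink the market. The induction rests on the observation that shrinking
the market in this way loses no core allocation. Existence, optimality,
and the comparison of core allocations then come out together
(Theorem~\ref{thm:core}). There is no run of an algorithm to analyze and
no decomposition of a pair of allocations, and the absence of conflict
cycles is used once. We also shorten the converse. The whole proof is in
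Appendix~\ref{app:proofs}. It relies on no outside result, not even the
strategy-proofness of DA or TTC.

\subsection{Related literature}\label{sec:literature}

The model and both theorems are due to \citet{EY2026}, whose proof is the
only earlier one we know. Only the argument here is new, and parts of it
adapt theirs. The sets that we remove play the role of their trading
cycles and finalization groups, and we extract a conflict cycle from a
strongly connected set much as they do in their Lemma~A.4. Our induction
takes the place of their Lemmas~A.5--A.7. For necessity we use the profile
and the deviation of their Lemma~A.3. We also use their observation that
an applicant can secure her second choice by reporting it first, which
they make there for vacancies and in the proof of their Proposition~S.1
for positions.

Each reduction has a classical source. Deleting the applicants ranked
below someone who puts a vacancy first is a step of the roommates
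algorithm of \citet{Irving1985}. In marriage markets such deletions
preserve the set of stable matchings \citep{BR1997,GNY2023}. Removing a
cycle of first choices is Gale's step in \citet{SS1974}, and
\citet{RP1977} show that it determines the strong core of a housing
market. \citet{QW2004} replace cycles by minimal closed sets to study
that core under indifferences.

In a marriage market, the same agents are single in all stable matchings
\citep{MW1970}. \citet[Theorems~10--11]{HM2005} derive strategy-proofness
from a property of this kind together with optimality. Our last step is
their argument, which \citeauthor{EY2026} also use in their Lemma~A.8.

\section{Model}\label{sec:model}

We use the model of \citet{EY2026}, with one change of notation for
newcomers.

\subsection{Policies and preferences}

There are three disjoint finite sets: incumbents $\mathcal I$, newcomers
$\mathcal N$, and vacancies $\mathcal V$. The members of
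$\mathcal A=\mathcal I\cup\mathcal N$ are \emph{applicants}. A simple
undirected graph $G$ on $\mathcal A\cup\mathcal V$ has two kinds of edge.
An \emph{exchange edge} joins two incumbents, who are then
\emph{compatible}. An \emph{eligibility edge} joins an applicant to a
vacancy for which she is \emph{eligible}. Each vacancy $v$ orders its
eligible applicants by a strict priority $\succ_v$, and $a$
\emph{outranks} $b$ at $v$ if $a\succ_v b$. The pair $(G,\succ)$ is a
\emph{policy}.

Each incumbent holds a position, which bears her name. We give each
newcomer a dummy position, also bearing her name, that stands for
remaining unmatched. She has no exchange edge, so nobody else can receive
it. Thus the \emph{outside option} of every applicant $a$ is position
$a$, and her \emph{options} are $a$ and her neighbors in $G$.

Applicant $a$ may have any strict order $P_a$ on her options. Its weak
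version is $R_a$. An option is \emph{acceptable} to $a$ if she ranks it
above position $a$. She \emph{lists} $x_1,\dots,x_k$ if these are her
acceptable options, from best to worst. The order of her unacceptable
options is then arbitrary. A \emph{market} is a policy together with a
profile $P=(P_a)_{a\in\mathcal A}$.

\subsection{Allocations and exchange cycles}

An \emph{allocation} $\mu$ gives each applicant $a$ one of her options,
$\mu_a$, and gives no object to two applicants. It must obey the
\emph{withdrawal condition}: if $\mu_a$ is a vacancy, nobody receives
position $a$.

An \emph{exchange cycle} is a cyclic sequence of one or more distinct
applicants in which each member has her successor's position as an
option. An allocation \emph{executes} the cycle if every member receives
that position. In a one-member cycle, the applicant keeps her own. By
withdrawal, the applicants who receive no vacancy can receive only one
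another's positions. They therefore permute these positions, and so they
split into executed exchange cycles.

\subsection{Protections and the core}

An allocation $\mu$ can be blocked in two ways. An exchange cycle
\emph{blocks} $\mu$ if all its members weakly prefer their successors'
positions to their assignments and at least one does so strictly. A pair
$(a,v)$ \emph{blocks} $\mu$ if $a$ is eligible for vacancy $v$,
$v\mathrel{P_a}\mu_a$, and $v$ is either unassigned or assigned to someone
whom $a$ outranks.

\begin{definition}[Protections]\label{def:axioms}
An allocation $\mu$ is
\begin{enumerate}[label=(\roman*)]
\item \textbf{individually rational (IR)} if $\mu_a\mathrel{R_a}a$ for
all $a$, that is, if no one-member cycle blocks it;
\item \textbf{pair rational (PR)} if no two-member cycle and no pair
$(a,v)$ blocks it;
\item \textbf{first-choice PR} if no pair $(a,v)$ in which $a$ ranks $v$
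first blocks it, and there are no compatible $i,j$ such that $i$ ranks
$j$ first, $\mu_i\ne j$, and $i\mathrel{R_j}\mu_j$;
\item in the \textbf{core} if nothing blocks it.
\end{enumerate}
\end{definition}

Core allocations are IR and PR, and PR allocations are first-choice PR.

A \emph{rule} $\varphi$ chooses an allocation $\varphi(P)$ for each
profile $P$. It has one of the properties above if all the allocations it
chooses do. It is \emph{strategy-proof (SP)} if
$\varphi_a(P)\mathrel{R_a}\varphi_a(P'_a,P_{-a})$ for all $P$, $a$, and
$P'_a$.

\section{Conflict cycles and implementation}\label{sec:implementation}

We state the theorem and then describe the two reductions on which its
proof is built.

\subsection{Conflict cycles}

A cycle of $G$, unlike an exchange cycle, always has at least three
vertices. Its vertices are distinct.

\begin{definition}[Conflict cycle]\label{def:conflict}
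A cycle of $G$ is a \textbf{conflict cycle} if it contains a vacancy and
an exchange edge and can be oriented so that, at each vacancy on it, the
successor outranks the predecessor. A policy or market with no conflict
cycle is \textbf{conflict-free}.
\end{definition}

\begin{theorem}[Existence; \citealp{EY2026}, Theorem~1]\label{thm:main}
For every policy $(G,\succ)$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The policy is conflict-free.
\item Some rule is SP, IR, and PR.
\item Some rule is SP, IR, and first-choice PR.
\item Some SP rule chooses a core allocation at every profile.
\end{enumerate}
\end{theorem}

The work lies in showing that (iii) implies (i) and that (i) implies (iv).
For the first implication, let each applicant on a conflict cycle list her
successor and then her predecessor. Under the axioms in (iii), she can
obtain her successor by dropping her predecessor from the list. By SP,
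every applicant on the cycle must then receive her successor when she is
truthful. Withdrawal makes this impossible (Lemma~\ref{lem:necessity}).

\subsection{Two reductions}\label{sec:reductions}

Fix a market and write $t(a)$ for the first choice of applicant $a$.

\begin{definition}[Dominated edges and self-contained sets]\label{def:reductions}
An eligibility edge $\{b,v\}$ is \textbf{dominated} if some applicant who
outranks $b$ at $v$ ranks $v$ first. A nonempty set $S$ of applicants is
\textbf{self-contained} if it is of one of the following types.
\begin{enumerate}[label=(\alph*)]
\item Its members form an exchange cycle in which each ranks her
successor's position first.
\item The first choices of its members are distinct vacancies, and nobody
outside $S$ is eligible for any of them.
\end{enumerate}
\end{definition}

The first reduction deletes a dominated edge. The second gives the members
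of a self-contained set their first choices and removes them, their
positions, and the vacancies they receive. In a conflict-free market with
at least one applicant, one of the two is always available
(Lemma~\ref{lem:reduction}).

As an illustration, take the conflict-free market on which
\citet[Section~3.2]{EY2026} run their algorithm. The exchange edges form
the four-cycle Ann--Bob--Eve--Frank--Ann, and Carol and David are
newcomers. Lists and priorities are as follows, with each vacancy showing
all its eligible applicants:
\[
\begin{array}{r@{:\ }l@{\qquad}r@{:\ }l@{\qquad}r@{:\ }l}
\text{Ann}&\text{Frank},\text{Bob},v&
\text{Frank}&\text{Eve}&
v&\text{Ann},\text{Carol},\text{David}\\
\text{Bob}&\text{Ann},\text{Eve}&
\text{Carol}&y,w,v&
w&\text{David},\text{Carol}\\
\text{Eve}&y,\text{Frank}&
\text{David}&v,w&
y&\text{Eve},\text{Carol}.
\end{array}
\]
Eve ranks $y$ first, so the edge between Carol and $y$ is dominated. Once
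it is deleted, Eve alone is a set of type~(b), and she leaves with $y$.
Frank now ranks his own position first and leaves with it. Ann and Bob
then form a set of type~(a) and swap. Finally, Carol and David form a set
of type~(b) and receive $w$ and $v$, respectively.

\section{Optimality and uniqueness}\label{sec:optimality}

The reductions constrain the whole core. Deleting a dominated edge leaves
the core unchanged, and every core allocation executes a cycle of
type~(a). For a set $S$ of type~(b), all $|S|$ first-choice vacancies must
be filled, and only members of $S$ can fill them. So every core allocation
distributes exactly these vacancies among $S$. In the example, the only
other core allocation gives $v$ to Carol and $w$ to David, and both like
it less. The following statement records this pattern in a form that can
be proved by induction.

\begin{theorem}[Optimality and uniqueness]\label{thm:core}
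Let the policy be conflict-free.
\begin{enumerate}[label=(\roman*)]
\item At each profile there is a core allocation $\mu$ such that, for
every core allocation $\nu$ and every applicant $a$,
\begin{equation}\label{eq:compare}
\nu_a=\mu_a,\qquad\text{or}\qquad
\mu_a,\nu_a\in\mathcal V\ \text{ and }\ \mu_a\mathrel{P_a}\nu_a.
\end{equation}
\item The rule $\varphi^*$ that chooses this allocation is SP, and no
other SP rule always chooses from the core.
\end{enumerate}
\end{theorem}

By~\eqref{eq:compare}, every applicant likes $\mu$ at least as much as any
other core allocation. Since preferences are strict, $\mu$ is unique, so
$\varphi^*$ is well defined and does not depend on the order of the
reductions. Theorem~\ref{thm:core} is contained in Theorem~2(i) and
Lemma~A.6 of \citet{EY2026}. Their results also identify $\varphi^*$ with
the propose-and-trade rule, a fact that we do not use.

\section{Conclusion}\label{sec:conclusion}

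A policy without conflict cycles admits a strategy-proof core rule because
every market under it can be taken apart by two reductions that lose no
core allocation. The proof of Theorem~\ref{thm:core}(i) needs the
hypothesis on the policy only to find the next reduction. Its conclusion
therefore holds, under any policy, at each profile where the reductions
remove all applicants. We have not revisited the other results of
\citet{EY2026}, such as their uniqueness theorem under first-choice
protections or their analysis of propose-and-trade when a conflict cycle
is present.

\appendix
\numberwithin{lemma}{section}

\section{Implementation proofs}\label{app:proofs}

\subsection{Necessity}

\begin{lemma}\label{lem:necessity}
Under a policy with a conflict cycle, no rule is SP, IR, and first-choice
PR.
\end{lemma}

\begin{proof}
Suppose $\varphi$ is such a rule. Orient a conflict cycle $\Gamma$ as in
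Definition~\ref{def:conflict}, and write $x^+$ and $x^-$ for the successor
and predecessor of a vertex $x$. At profile $P$, each applicant $a$ on
$\Gamma$ lists $a^+,a^-$, and all other applicants list nothing. For an
applicant $b$ on $\Gamma$, profile $P^b$ differs from $P$ only in that $b$
lists just $b^+$. Let $Q$ be $P$ or any $P^b$.

By IR, applicants move only along edges of $\Gamma$. An executed exchange
cycle with three or more members would thus be all of $\Gamma$, which is
impossible because $\Gamma$ contains a vacancy. So $\varphi(Q)$ forms
disjoint pairs of neighbors on $\Gamma$, each a swap or an applicant with
her vacancy, and leaves all other applicants in place.

Every vacancy on $\Gamma$ is paired, because its predecessor ranks it
first. So is every applicant $a$ on $\Gamma$ with $Q_a=P_a$. To see this,
let her list just $a^-$. If $a^-$ is an incumbent, the two rank each
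other's positions first. If $a^-$ is a vacancy, $a$ outranks the only
other applicant who finds it acceptable. In both cases IR and first-choice
PR give her $a^-$. By SP, she receives $a^+$ or $a^-$ at $Q$.

Hence all vertices of $\Gamma$ are paired at $P$, and their number is
even. At $P^b$ all vertices other than $b$ are paired, so $b$ is paired as
well, and by IR she receives $b^+$. By SP, every applicant $b$ on $\Gamma$
therefore receives $b^+$ at $P$. But the two ends of an exchange edge of
$\Gamma$ cannot both receive their successors: if $i$ receives position
$i^+$, the two swap, and $i^+$ receives her predecessor.
\end{proof}

\subsection{Reductions and the core}

\begin{lemma}\label{lem:reduction}
A conflict-free market with at least one applicant has a dominated edge or
a self-contained set.
\end{lemma}

\begin{proof}
Suppose no edge is dominated. Then an applicant whose first choice is a
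vacancy has the lowest priority there. In particular, no vacancy is the
first choice of two applicants.

Draw an arrow from applicant $a$ to applicant $b$, possibly $a$ herself,
if $t(a)$ is either $b$'s position or a vacancy for which $b$ is eligible.
Let $S$ be a minimal nonempty set of applicants that no arrow leaves. If
all its members rank vacancies first, $S$ is self-contained of type~(b).

Otherwise some $a\in S$ ranks a position $b$ first. The applicants
reachable from $b$, including $b$, form a subset of $S$ that no arrow
leaves, so by minimality $a$ is among them. The arrow $a\to b$ and a
shortest path from $b$ to $a$ form a cycle $C$ of arrows through distinct
applicants, which is a loop if $b=a$. If all members of $C$ rank positions
first, they form a self-contained set of type~(a).

If not, then $b\ne a$, so $\{a,b\}$ is an exchange edge. After each member
$c$ of $C$ who ranks a vacancy first, insert $t(c)$. The inserted
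vacancies are distinct, so the result is a cycle of $G$ containing a
vacancy and the edge $\{a,b\}$. Each vacancy on it ranks its predecessor
last, and hence below its successor. This is a conflict cycle, contrary to
assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}(i)]
We use induction on the number of applicants plus the number of edges.
With no applicants there is nothing to prove. When we delete edges or
vertices, we restrict preferences and priorities to what remains, which
creates no conflict cycle. By Lemma~\ref{lem:reduction}, there are two
cases.

\medskip\noindent
\emph{A dominated edge.}
Suppose $t(a)=v$ and $a\succ_v b$, and delete $\{b,v\}$. In both the old
and the new market, every core allocation gives $v$ to $a$ or to someone
who outranks her, since otherwise $(a,v)$ would block. Such an allocation
does not give $v$ to $b$ and is not blocked by $(b,v)$. All other blocking
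conditions are the same in the two markets. So the markets have the same
core, and the induction hypothesis applies.

\medskip\noindent
\emph{A self-contained set.}
Let $S$ be self-contained and put $T=\{t(a):a\in S\}$. Delete the members
of $S$, their positions, and the vacancies in $T$. The induction
hypothesis gives an allocation $\mu'$ of the residual market. Extend it to
an allocation $\mu$ by setting $\mu_a=t(a)$ for $a\in S$.

We first check that $\mu$ is in the core. If $(a,v)$ blocks $\mu$, then
$a\notin S$, because members of $S$ have their first choices. Hence
$v\notin T$, because only members of $S$ are eligible for vacancies in
$T$. If a blocking exchange cycle contained some $a\in S$, her successor's
position would have to be $t(a)$, so her successor would also be in $S$.
The whole cycle would then lie in $S$, and no member would strictly gain.
Any block of $\mu$ thus lies in the residual market and blocks $\mu'$, so
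there is none.

Now let $\nu$ be any core allocation. If $S$ is of type~(a), then
$\nu_a=t(a)$ for all $a\in S$, since otherwise the cycle would block
$\nu$. If $S$ is of type~(b), each of the $|S|$ vacancies in $T$ is
someone's first choice, so $\nu$ assigns it, necessarily to a member of
$S$. In either case the members of $S$ receive exactly the objects in $T$,
and~\eqref{eq:compare} holds for each of them.

It follows that nobody outside $S$ receives a deleted object under $\nu$:
the objects in $T$ go to $S$, and for type~(b) the positions of $S$ are
withdrawn. So $\nu$ restricts to an allocation of the residual market.
The restriction is in that market's core, because anything that blocked it
would block $\nu$. The induction hypothesis gives~\eqref{eq:compare} for
the applicants outside $S$.
\end{proof}

\subsection{Strategy-proofness and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:core}(ii)]
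Fix an applicant $a$ and the reports of the others, which we omit from the
notation. For an option $x\ne a$, let $P_a^x$ be a report that lists just
$x$. We use two facts.
\begin{enumerate}[label=(F\arabic*)]
\item A core allocation $\nu$ stays in the core if $a$ changes her report
without moving any option from below $\nu_a$ to above it.
\item If some core allocation at some report gives $a$ an option $x\ne a$,
then every core allocation at $P_a^x$ gives her $x$.
\end{enumerate}
Fact~(F1) holds because a block after the change is a block before it. For
(F2), the given allocation is in the core at $P_a^x$ by~(F1).
By~\eqref{eq:compare}, an applicant who keeps her position in one core
allocation keeps it in all. So $a$ keeps hers in no core allocation at
$P_a^x$, and IR leaves only $x$.

Suppose that $x=\varphi^*_a(P'_a)\mathrel{P_a}\varphi^*_a(P_a)$. By IR,
$x$ is acceptable under $P_a$. Let $\bar P_a$ list, in their true order,
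$x$ and the options she truly prefers to it, and put
$\nu=\varphi^*(\bar P_a)$. If $\nu_a=a$, then $\nu$ is in the core at
$P_a^x$ by~(F1), which contradicts~(F2). So $\nu_a\mathrel{R_a}x$ by IR,
and $P_a$ and $\bar P_a$ rank the same options above $\nu_a$. By~(F1),
$\nu$ is in the core at $P_a$. Yet
$\nu_a\mathrel{R_a}x\mathrel{P_a}\varphi^*_a(P_a)$, which
contradicts~\eqref{eq:compare}. Hence $\varphi^*$ is SP.

Finally, suppose a rule $\psi$ always chooses from the core and
$\psi_a(P_a)\ne\varphi^*_a(P_a)=x$. By~\eqref{eq:compare}, $x$ is a
vacancy that $a$ prefers to $\psi_a(P_a)$. By~(F2), $\psi_a(P_a^x)=x$, so
$\psi$ is not SP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:core} shows that (i) implies (iv). By
Definition~\ref{def:axioms}, (iv) implies (ii) and (ii) implies (iii).
Lemma~\ref{lem:necessity} shows that (iii) implies (i).
\end{proof}

\end{document}
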